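\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\ex{{\mathrm e}}
\def\ac{{\mathrm{ac}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[The Benjamin--Ono equation with random data]{Singular continuous spectrum for the Benjamin--Ono equation with random data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lax operator of the Benjamin--Ono equation with a potential of Anderson type has purely singular continuous spectrum, at all energies and for every strength of the disorder. For an arbitrary bounded ergodic potential there is no eigenvalue, and absolutely continuous spectrum only occurs where the density of states is maximal. At large scales, the equation transports this density freely.
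\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Benjamin--Ono equation and its Lax operator}
Let $\Pi$ be the orthogonal projector of $L^2(\R)$ onto the Hardy space $L^2_+$ of functions with nonnegative frequencies, and let $D=-i\partial_x$. The equation
\begin{equation}\label{BO}
\partial_tu=\partial_x(|D|u-u^2)
\end{equation}
for a real valued $u$ is an isospectral flow for the operator
$$L_uf=Df-\Pi(uf)\ ,\qquad f\in H^1_+:=H^1\cap L^2_+\ ,$$
which is selfadjoint on $L^2_+$ if $u$ is bounded. G\'erard \cite{G} expressed the solution of \eqref{BO} in terms of $L_{u_0}$ and of the shift structure of $L^2_+$. From this formula, Gassot, G\'erard and Miller \cite{GGM} deduced soliton resolution for localized data. Each eigenvalue $\lambda$ of $L_{u_0}$ produces a soliton with velocity $-2\lambda$, and the absolutely continuous spectrum produces radiation.

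What are the constituents of a random wave which fills the whole line? For the KdV equation, Anderson localization \cite{GMP} gives an answer: the Lax operator has a basis of localized eigenfunctions, and the wave may be regarded as a gas of solitons. We show that, for \eqref{BO}, a random wave has neither the spectrum of solitons nor the spectrum of radiation.

\subsection{Potentials of Anderson type}
Let $\phi\ge0$ be bounded and compactly supported, with $\sum_{j\in\Z}\phi(x-j)=1$. Let $(\omega_j)_{j\in\Z}$ be independent real random variables with a common density $p\in C^1_c(\R)$ such that $\int_{p>0}|p'|^4p^{-3}<\infty$. Examples are $\phi={\bf 1}_{[0,1)}$ and any dilate of $p(t)=c(1-t^2)_+^4$. Put $\omega_{\max}=\max\mathrm{supp}\,p$.

\begin{theorem}\label{main}
Let $u(x)=\sum_j\omega_j\phi(x-j)$. Almost surely, the spectrum of $L_u$ is $[-\omega_{\max},+\infty)$, and it is purely singular continuous.
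\end{theorem}

\begin{remark}
The spectral type of $L_u$ does not seem to have been studied for random $u$. The spectrum consists of bands for periodic potentials \cite{GK}, and it is purely absolutely continuous for the finite band soliton gases of \cite{PT}. For decaying potentials, see \cite{Wu,Sun,BKV}. Killip, Laurens and Vi\c san \cite{KLV} raised the questions of the appearance of singular continuous spectrum and of the disappearance of absolutely continuous spectrum. Theorem \ref{main} exhibits both phenomena, but their questions concern slowly decaying potentials, which we do not treat.
\end{remark}

\begin{remark}
The kernel of $\Pi$ decays like $1/|x-y|$. Levitov \cite{Le} predicted that this rate is critical for localization; see \cite{BGS} for the related Calogero--Moser matrices. For the Anderson model with hopping $|x-y|^{-r}$ and $r>3/2$, localization holds at every disorder \cite{JS}. For another model with critical interactions, absolutely continuous spectrum is excluded in \cite{AQ}, where the nature of the singular spectrum is left open.
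\end{remark}

\subsection{Ergodic potentials}
Let $(\tau_x)_{x\in\R}$ be an ergodic, measurable, measure preserving flow on a probability space $\Omega$. A \emph{bounded ergodic potential} is a function $u(x)=U(\tau_x\omega)$, with $U\in L^\infty(\Omega)$ real valued. Let $\nu_y$ be the spectral measure of $L_u$ associated to the Dirac mass $\delta_y$ (see Section \ref{shift}), and let $\nu_y^{\ac}$ be its absolutely continuous part. The measure $\E\nu_0$ is the density of states.

\begin{theorem}\label{ergodic}
Let $u$ be a bounded ergodic potential.
\begin{enumerate}
\item We have $\E\nu_0=\rho(\lambda)\,d\lambda/2\pi$ with $0\le\rho\le1$.
\item Almost surely, $L_u$ has no eigenvalue.
\item Write $\E\nu_0^{\ac}=\rho_{\ac}(\lambda)\,d\lambda/2\pi$. Then $\rho_{\ac}\in\{0,1\}$ almost everywhere. In particular, almost surely, the absolutely continuous part of $L_u$ gives no weight to the set $\{\rho<1\}$.
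\end{enumerate}
\end{theorem}

\begin{remark}
Let $d>0$, and let the $y_j$ be independent and identically distributed in a compact subset of $(0,\infty)$. Consider the soliton gas
$$u(x)=\sum_{j\in\Z}\frac{2y_j}{(x-jd)^2+y_j^2}\ .$$
Any $n$ terms of this series form an $n$--soliton, whose Lax operator has $n$ eigenvalues \cite{Sun}. By assertion (2), applied after a random translation, the whole gas has none, however dilute it is.
\end{remark}

Assertion (1) extends the description of the periodic spectrum by a spectral shift function \cite{GK,M}. The proof of (2) is an exact form of Levitov's count of resonant pairs. Assertion (3) plays the role of Kotani theory \cite{Ko} and of the Deift--Simon inequality \cite{DS}, although no transfer matrix is available here.

\subsection{Transport of the density of states}
The function $\rho$ still governs the evolution at large scales. Let $v$ be a bounded ergodic potential, and let $a,c$ be real continuous functions on $\T=\R/2\pi\Z$. Denote by $\rho(x,\cdot)$ the function $\rho$ of the ergodic potential $a(x)v(\cdot)+c(x)$. Consider the global $L^2(\T)$ solution \cite{GKT} of
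$$\partial_tu^\e=\partial_x(\e|D|u^\e-(u^\e)^2)\ ,\quad u^\e(0,x)=a(x)v(x/\e)+c(x)\ ,\ 0\le x<2\pi\ .$$
This is \eqref{BO} observed on distances and times of order $1/\e$.

\begin{theorem}\label{kinetic}
Almost surely, for every $t\in\R$, as $\e\to0$,
$$u^\e(t,x)\rightharpoonup\int_\R\big(\rho(x+2t\lambda,\lambda)-{\bf 1}_{\lambda>0}\big)\,d\lambda\quad\text{weakly in }L^2(\T)\ .$$
\end{theorem}

For $v=0$ we have $\rho={\bf 1}_{\lambda>-c(x)}$, and this is the known zero dispersion limit \cite{Ga,G2,Ma}. Free transport was proposed for Calogero models in \cite{BKMC}.

\subsection{Organization of the paper}
The explicit formula of \cite{G} rests on the commutation relation between $L_u$ and the shift. In Section \ref{shift} we write this relation as a rank one identity for the resolvent, and we obtain assertion (1) of Theorem \ref{ergodic}. Assertions (2) and (3) are proved in Sections \ref{pp} and \ref{acs}. In Section \ref{anderson} we prove that independence forces $\rho<1$, which gives Theorem \ref{main}. Theorem \ref{kinetic} is a short consequence of \cite{G}, derived in Section \ref{transport}. Section \ref{final} lists some open questions.

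\section{The shift and the resolvent}\label{shift}
The inner product $\la f|g\ra$ is linear in $f$, and $f\otimes g=\la\,\cdot\,|g\ra f$. Multiplication by $x$ is denoted by $X$. We write $z=\lambda+i\eta$.

For $u$ real and bounded and $z\notin\R$, we consider
$$R(z)=R_u(z):=(L_u-z)^{-1}\Pi$$
as an operator on $L^2(\R)$. Then $R_u-R_v=R_u(u-v)R_v$. Since $R(z)$ maps $L^2$ into $H^1$, duality gives $R(z)\delta_y\in L^2$, and $G_z(x,y):=(R(z)\delta_y)(x)$ is the kernel of $R(z)$. We define $\nu_y(dt)$ as $1+t^2$ times the spectral measure of $R(i)\delta_y$. For $\eta>0$ we put
$$I_z(y)=I_z(y;u):=\eta\|R(z)\delta_y\|^2=\int\im\frac1{t-z}\,d\nu_y(t)\ .$$
Thus $\|wR(z)\|_{HS}^2=\eta^{-1}\int|w|^2I_z$ for $w\in L^2\cap L^\infty$. The resolvent identity gives $\|R(z)\delta_y\|\le C/\eta$ when $|z|$ and $\|u\|_\infty$ are bounded.

For $\ell>0$, set
$$b=\frac{x-i\ell}{x+i\ell}\ ,\quad \chi_\ell=\frac{i\ell}{x+i\ell}\ ,\quad k=\frac{\chi_\ell}{\sqrt{\pi\ell}}\ ,\quad P=\frac{2\ell}{x^2+\ell^2}\ ,$$
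and $M_\ell(z)=\la R(z)k|k\ra$. We have $Db=Pb$ and $\int P=2\pi$. Multiplication by $b$ is a shift: $(b^nk)_{n\ge0}$ is an orthonormal basis of $L^2_+$.

\begin{lemma}\label{rankone}
For every real $u\in L^\infty$ and $z\notin\R$,
\begin{equation}\label{schur}
R_u(z)=b\,R_{u-P}(z)\,\bar b+\frac{R_u(z)k\otimes R_u(\bar z)k}{M_\ell(z)}\ .
\end{equation}
If $\eta>0$, then
\begin{equation}\label{phase}
\arg M_\ell(z)=\int_0^1\int_\R P(y)I_z(y;u-sP)\,dy\,ds\ .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Pi\bar b\,\Pi=\Pi\bar b$, we have $\Pi\bar bL_u(bf)=L_{u-P}f$ for $f\in H^1_+$. Given $g\in L^2$, the function $Rg-\la Rg|k\ra Rk/M_\ell$ is orthogonal to $k$, hence equals $bf$ with $f\in H^1_+$. Apply $\Pi\bar b(L_u-z)$. As $\Pi(\bar bk)=0$, we get $(L_{u-P}-z)f=\Pi(\bar bg)$, which is \eqref{schur}.

Put $R_s=R_{u-sP}$. The operator $R_0-R_1=\int_0^1R_sPR_s\,ds$ is trace class. By \eqref{schur}, so is $bR_1\bar b-R_1$. In the basis $(b^nk)$, the partial sums of the trace of this last operator telescope to $-\la R_1b^Nk|b^Nk\ra$. They tend to $0$, because $b^Nk$ is weakly null with a fixed modulus, hence tends to $0$ in $H^{-1}$. Taking the trace in \eqref{schur}, we therefore obtain
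$$\frac{M_\ell'(z)}{M_\ell(z)}=\Tr(R_0-R_1)=\int\frac{d\sigma(t)}{(t-z)^2}\ ,\qquad\sigma:=\int_0^1\!\!\int P(y)\,\nu_y^{u-sP}\,dy\,ds\ .$$
The functions $\log M_\ell(z)$ and $\int(\frac1{t-z}-\frac t{1+t^2})d\sigma$ have the same derivative, and both are real for $z<-\|u\|_\infty$. Their imaginary parts coincide.
\end{proof}

Formula \eqref{phase} is an instance of the Birman--Solomyak formula \cite{BS}.

From now on $u$ is a bounded ergodic potential. For $F\in L^2(\Omega)$ we write $F(x)=F(\tau_x\omega)$. Let $\mathcal D$ be the selfadjoint generator of the flow, so that $F(x)=\ex^{ix\mathcal D}F$. Let $\Pi_+={\bf 1}_{[0,\infty)}(\mathcal D)$, and let $\mathcal L=\mathcal D-\Pi_+U$ on the range of $\Pi_+$. Define
$$m_z=(\mathcal L-z)^{-1}1\ ,\qquad M(z)=\E m_z\ ,$$
so that
\begin{equation}\label{ward}
\E|m_z|^2=\E|m_{\bar z}|^2=\frac{\im M(z)}{\im z}\ .
\end{equation}
By Cauchy's formula, we may choose $z\mapsto m_z(\cdot)$ almost surely holomorphic with values in $H^1_{loc}$ and in $\mathcal X:=L^2(\R,(1+|x|)^{-3/2}dx)$.

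\begin{lemma}\label{limit}
As $\ell\to\infty$, we have $R(z)\chi_\ell\to m_z$ in $L^2_{loc}$ and $M_\ell(z)\to M(z)$, in probability.
\end{lemma}
\begin{proof}
We have $\Pi(\ex^{i\xi x}\chi_\ell)=\ex^{i\xi x}\chi_\ell$ for $\xi\ge0$, and $\Pi(\ex^{i\xi x}\chi_\ell)=\ex^{\xi\ell}\chi_\ell$ for $\xi<0$. By the spectral theorem for $\mathcal D$, for $F\in L^2(\Omega)$,
$$\Pi(\chi_\ell F)(x)=\chi_\ell(x)\big[(\Pi_+F)(x)+(\ex^{\ell\mathcal D}(1-\Pi_+)F)(0)\big]\ .$$
Hence $\chi_\ell m_z\in H^1_+$ almost surely, and
$$(L_u-z)(\chi_\ell m_z)=(1-c_\ell)\chi_\ell+(D\chi_\ell)m_z\ ,$$
where the random constant $c_\ell=\ex^{\ell\mathcal D}(1-\Pi_+)(Um_z)$ tends to $0$ in $L^2(\Omega)$. Moreover $\E\|(D\chi_\ell)m_z\|^2=O(1/\ell)$. So $(1-c_\ell)R\chi_\ell-\chi_\ell m_z\to0$ in $L^2(\R)$, in probability. Finally, $\int|k|^2m_z\,dx\to M(z)$ by the mean ergodic theorem.
\end{proof}

Take the expectation of \eqref{phase} and let $\ell\to\infty$. Since $\|P\|_\infty=2/\ell$, we have $I_z(y;u-sP)=I_z(y;u)(1+O(1/\ell\eta))$. We obtain
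\begin{equation}\label{dos}
\rho(z):=2\,\E I_z(0)=\frac1\pi\arg M(z)\in(0,1)\ .
\end{equation}
The left hand side is the Poisson integral of $2\pi\E\nu_0$, so assertion (1) of Theorem \ref{ergodic} follows. We use the same letter for $\rho$ and for its Poisson integral.

\begin{lemma}\label{key}
Almost surely, for every $z\notin\R$, between compactly supported functions of $L^2$,
\begin{equation}\label{comm}
R(z)^2-i[X,R(z)]=\frac{m_z\otimes m_{\bar z}}{2\pi M(z)}\ .
\end{equation}
Moreover,
\begin{align}
(\partial_z-ix)G_z(x,0)&=\frac{m_z(x)\overline{m_{\bar z}(0)}}{2\pi M(z)}\ ,\label{ode}\\
\int\frac{d\nu_0(t)}{(t-z)^2}&=\frac{m_z(0)\overline{m_{\bar z}(0)}}{2\pi M(z)}\ .\label{diag}
\end{align}
\end{lemma}
\begin{proof}
For compactly supported $f,g$, formula \eqref{schur} reads
$$\frac\ell2\big(\la Rf|g\ra-\la R_{u-P}\bar bf|\bar bg\ra\big)=\frac{\la f|R(\bar z)\chi_\ell\ra\la R(z)\chi_\ell|g\ra}{2\pi M_\ell(z)}\ .$$
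On compact sets $-\bar b=1-2ix/\ell+O(\ell^{-2})$, and $\frac\ell2(R-R_{u-P})\to R^2$ strongly. Lemma \ref{limit} gives \eqref{comm} for $z$ in a countable dense set, hence for all $z$. Letting $f$ tend to $\delta_0$ yields \eqref{ode}. Since $\partial_zG_z(\cdot,0)=R^2\delta_0$ and $m_z$ are continuous, so is $xG_z(x,0)$. This function vanishes at $x=0$, because $G_z(\cdot,0)\in L^2$. This proves \eqref{diag}.
\end{proof}

\section{Proof of the absence of eigenvalues}\label{pp}
Assume that $L_u$ has an eigenvalue with positive probability. Then, for some $\Lambda,a>0$, the following event has a probability $2\varpi>0$: there is a normalized eigenfunction $f$, with eigenvalue in $[-\Lambda,\Lambda]$, such that $\|f\|_{L^2(|x|>a)}\le1/4$.

Let $\delta>0$. For $A$ large enough, the event $E_\delta$ that such an $f$ exists and also satisfies $\|f\|_{L^2(|x|>A)}\le\delta$ has probability at least $\varpi$. These events are measurable for the completed probability, by the projection theorem.

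By the ergodic theorem, for almost every $\omega$ and for large $\ell$, the set of $x\in[-\ell,\ell]$ with $\tau_x\omega\in E_\delta$ has measure at least $\varpi\ell$. It thus contains at least $\varpi\ell/4a$ points at mutual distances at least $2a$. By the pigeonhole principle, two of these points $x_1,x_2$ carry normalized eigenfunctions $f_1,f_2$, with eigenvalues $\lambda_1,\lambda_2$, such that
$$|\lambda_1-\lambda_2|\le\frac{C_0}\ell\ ,\qquad|\la f_1|f_2\ra|\le\frac12\ ,\qquad\|f_j\|_{L^2(|x-x_j|>A)}\le\delta\ .$$
The essential point is that $C_0=16\Lambda a/\varpi$ does not depend on $\delta$.

Take $z=\lambda_1+i/\ell$, and put $\delta'=\delta+A/\ell$. With absolute constants,
$$\|(b-b(x_j))f_j\|=O(\delta')\ ,\qquad\|(L_{u-P}-\lambda_j-P(x_j))f_j\|=O(\delta'/\ell)\ .$$
Since $\|R_{u-P}(z)\|\le\ell$, the operator $B=\ell^{-1}(R_u(z)-bR_{u-P}(z)\bar b)$ satisfies
$$Bf_j=\beta_jf_j+O(\delta')\ ,\qquad\beta_j=\frac1\ell\Big(\frac1{\lambda_j-z}-\frac1{\lambda_j+P(x_j)-z}\Big)\ .$$
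As $1\le\ell P(x_j)\le2$, we have $|\beta_j|\ge(C_0+3)^{-2}$. Choose $\delta$ small, and then $\ell$ large. Then $Bf_1$ and $Bf_2$ are linearly independent, whereas $B$ has rank one by \eqref{schur}. This contradiction proves assertion (2) of Theorem \ref{ergodic}.\qed

\section{Proof of the result on the absolutely continuous spectrum}\label{acs}
The idea is the following. At an absolutely continuous energy, \eqref{diag} forces the source term of \eqref{ode} to be negligible in one of the two half planes. The Green function then behaves like the free one, and this requires the free density of states.

Let $\Pi_{\ac}$ be the projector onto the absolutely continuous subspace of $L_u$, and define $I_z^{\ac}$ from $\nu^{\ac}_y$. Put $F(z)=\int(\frac1{t-z}-\frac t{1+t^2})d\nu_0$. By the theorems of Fatou and Fubini, almost every $\lambda$ has the following properties.
\begin{itemize}
\item $M$ has a finite nonzero nontangential limit at $\lambda$.
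\item Almost surely, $F$ has a finite nontangential limit at $\lambda$, and $I_{\lambda+i\eta}(0)$ and $I^{\ac}_{\lambda+i\eta}(0)$ have a common limit $c=c(\omega)$ as $\eta\downarrow0$.
\item $2\E I^{\ac}_{\lambda+i\eta}(0)\to2\E c=\rho_{\ac}(\lambda)$.
\end{itemize}
Fix such a $\lambda$ with $\rho_{\ac}(\lambda)>0$. As $\rho_{\ac}\le\rho\le1$, it is enough to prove that $\rho_{\ac}(\lambda)\ge1$.

\subsection{Extraction}
By Scheff\'e's lemma, $I^{\ac}_{\lambda+i\eta}(0)\to c$ in $L^1(\Omega)$. Fix $\sigma>0$. By the mean ergodic theorem,
\begin{equation}\label{lln}
\eta\int_0^\infty\ex^{-2\sigma\eta x}I^{\ac}_{\lambda+i\eta}(\pm x)\,dx\longrightarrow\frac{\rho_{\ac}(\lambda)}{4\sigma}
\end{equation}
in $L^1(\Omega)$, hence almost surely along a sequence $\eta\to0$.

For $w\notin\R$, define the holomorphic functions
$$\alpha_\eta(w)=\sqrt\eta\,m_{\lambda+\eta w}(0)\in\C\ ,\qquad\mu_\eta(w)=\sqrt\eta\,m_{\lambda+\eta w}(\cdot/\eta)\in\mathcal X\ .$$
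By \eqref{ward}, there is a positive continuous weight on $\C\setminus\R$ for which the area integral of $|\alpha_\eta|^2+\|\mu_\eta\|_{\mathcal X}^2$ has bounded expectation. By Fatou's lemma, almost surely, there is a subsequence along which $\alpha_\eta$ and $\mu_\eta$ are locally bounded. We may also assume that $\alpha_\eta$ converges locally uniformly, to some $\alpha$.

Fix an $\omega$ with all these properties and with $c(\omega)>0$. By \eqref{diag} and Cauchy's estimate,
$$\alpha_\eta(w)\overline{\alpha_\eta(\bar w)}=2\pi M(\lambda+\eta w)\,\eta F'(\lambda+\eta w)\longrightarrow0\ ,\qquad\im w>0\ .$$
So $\alpha$ vanishes identically in one of the two half planes. We assume that it is the lower one. The other case is treated by replacing $z$ by $\bar z$ and $x$ by $-x$ in what follows.

\subsection{Free propagation}
For $q>0$, put $z_q=\lambda+iq\eta$ and $v_q=\sqrt\eta\,R(z_q)\delta_0$. Then
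\begin{equation}\label{gram}
\la v_q|v_r\ra=\frac{F(z_q)-\overline{F(z_r)}}{i(q+r)}\longrightarrow\frac{2c}{q+r}\ ,\qquad\|v_q-\Pi_{\ac}v_q\|\longrightarrow0\ .
\end{equation}
Integrating \eqref{ode} vertically, we get, for $s>0$,
\begin{equation}\label{duhamel}
v_{q+s}(x)-\ex^{-s\eta x}v_q(x)=\int_q^{q+s}\ex^{-(q+s-r)\eta x}\,\frac{i\eta\,m_{z_r}(x)\overline{\alpha_\eta(-ir)}}{2\pi M(z_r)}\,dr\ .
\end{equation}
For $0<\kappa\le s$, we have
$$\|\ex^{-\kappa\eta|x|}\eta\,m_{z_r}\|_{L^2}\le C_s\,\kappa^{-3/4}\|\mu_\eta(ir)\|_{\mathcal X}\ .$$
Hence the right hand side of \eqref{duhamel} tends to $0$ in $L^2(x>0)$. After multiplication by $\ex^{s\eta x}$, it tends to $0$ in $L^2(x<0)$. The second fact gives $\limsup\|v_q\|^2_{L^2(x<0)}\le c/(q+s)$ for every $s$, so this limit is $0$. With $\gamma(x)=\ex^{-\sigma\eta x}{\bf 1}_{x>0}$, we conclude that
\begin{equation}\label{free}
\|\gamma v_q-v_{q+\sigma}\|\longrightarrow0\ .
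\end{equation}

\subsection{Counting states}
Let $A_\eta=\eta\,\gamma R(z_1)\Pi_{\ac}$. By \eqref{lln}, $\|A_\eta\|_{HS}^2\to\rho_{\ac}(\lambda)/4\sigma$. For $q\ne1$, the resolvent identity, \eqref{gram} and \eqref{free} give
$$A_\eta v_q=\frac i{1-q}(v_{q+\sigma}-v_{1+\sigma})+o(1)\ .$$
On $L^2(0,\infty)$, consider the functions $e_q(x)=\ex^{-qx}$ and the operator
$$Af(x)=i\ex^{-\sigma x}\int_0^x\ex^{-(x-y)}f(y)\,dy\ .$$
We have $\la e_q|e_r\ra=1/(q+r)$ and $Ae_q=\frac i{1-q}(e_{q+\sigma}-e_{1+\sigma})$. Take a finite orthonormal family in the span of the $e_q$, $q\ne1$, which is dense. Replacing each $e_q$ by $v_q/\sqrt{2c}$ gives an asymptotically orthonormal family in $L^2(\R)$, and the norms of the images under $A_\eta$ converge to those under $A$. By Bessel's inequality,
$$\frac{\rho_{\ac}(\lambda)}{4\sigma}\ge\|A\|_{HS}^2=\frac1{4\sigma(1+\sigma)}\ .$$
Since $\sigma>0$ is arbitrary, $\rho_{\ac}(\lambda)\ge1$.

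In particular $\rho_{\ac}=0$ almost everywhere on $S=\{\rho<1\}$. Then $\E\int\nu_y^{\ac}(S)\,dy=0$, so ${\bf 1}_S(L_u)\Pi_{\ac}=0$ almost surely. Theorem \ref{ergodic} is proved.\qed

\section{Proof of the main theorem}\label{anderson}
We translate the potential by an independent variable $\theta$, uniform in $[0,1)$, and write $u=\sum_j\omega_j\phi_j$ with $\phi_j(x)=\phi(x-j-\theta)$. This does not change $L_u$ up to unitary equivalence, and $u$ is now a bounded ergodic potential.

We first identify the spectrum. Since $u\le\omega_{\max}$, we have $L_u\ge-\omega_{\max}$. Let $\xi,\delta>0$, and let $f$ be normalized, with Fourier transform supported in $[\xi,\xi+\delta]$. Almost surely, $u\ge\omega_{\max}-\delta$ on arbitrarily long intervals. So some translate of $f$ satisfies $\|(L_u-\xi+\omega_{\max})f\|\le3\delta$. Hence the spectrum is $[-\omega_{\max},\infty)$.

By Theorem \ref{ergodic}, it remains to show that $h:=1-\rho$ is positive almost everywhere. We rely on two lemmas, proved in \S\ref{smoothproof} and \S\ref{divproof}.

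\begin{lemma}\label{smooth}
For $\lambda$ in a compact set and $0<\eta\le1$,
$$|\partial_\lambda h(\lambda+i\eta)|\le C\eta^{-11/12}\,h(\lambda+i\eta)\ .$$
\end{lemma}

\begin{lemma}\label{div}
For every $\lambda\in\R$, we have $\int_\R h(t)(t-\lambda)^{-2}dt=+\infty$.
\end{lemma}

\subsection{Positivity of $h$}
Fix $\lambda$, put $f(\eta)=h(\lambda+i\eta)$, and assume that $\liminf_{\eta\to0}f(\eta)=0$. Let $\alpha=1/24$ and $\delta=\eta^{1-\alpha}$. By Lemma \ref{smooth},
\begin{equation}\label{flat}
h(\lambda+t+i\eta)\le(1+C\eta^\alpha)f(\eta)\ ,\qquad|t|\le\delta\ .
\end{equation}
Write $f(2\eta)$ as the Poisson integral of $h(\cdot+i\eta)$. The region $|t|\ge\delta$ contributes at most $2(\eta/\delta)f(\eta+\delta)$. Using Harnack's inequality, we get
$$f(2\eta)\le(1+C\eta^\alpha)f(\eta)+C\eta^\alpha f(\eta^{1-\alpha})\ .$$
By Harnack's inequality again, $f$ tends to $0$ along a sequence of dyadic points. Iterating from these points gives
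$$f(2^{-n})\le C\sum_{j>n}2^{-j\alpha}f(2^{-j(1-\alpha)})\ .$$
Consequently, a bound $f(\eta)=O(\eta^a)$ implies $f(\eta)=O(\eta^{\alpha+(1-\alpha)a})$. Starting from $a=0$, we reach every $a<1$. Choose $a>1-\alpha$. By \eqref{flat},
$$\int_{|t|\le\delta}h(\lambda+t)\,dt\le4\int_{|t|\le\delta}h(\lambda+t+i\eta)\,dt\le C\delta^{1+a/(1-\alpha)}\ .$$
The exponent is larger than $2$, which contradicts Lemma \ref{div}.

Therefore $\liminf_{\eta\to0}h(\lambda+i\eta)>0$ for every $\lambda$, and $h>0$ almost everywhere. This proves Theorem \ref{main}, given the two lemmas.\qed

\subsection{Proof of Lemma \ref{smooth}}\label{smoothproof}
The lemma expresses that adding a small, slowly varying function to $u$ hardly changes its law. The difficulty is to keep all errors proportional to $h=h(z)$.

By Harnack's inequality, we may assume that $\eta$ is small. Since $h(t)=1$ for $t<-\omega_{\max}$, we have $h\ge c\eta$. Set
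$$\ell=\eta^{-4/3}\ ,\qquad T=\eta\ell/2=\eta^{-1/3}/2\ ,\qquad R_s=R_{u-sP}(z)\ .$$

\emph{Step 1. A nonnegative local version of $h$.} For complex $s$ with $|s|<T$, we have $\|sP\|_\infty<\eta$. So $R_s$ is defined and holomorphic in $s$, and $\im\la R_sk|k\ra>0$. The function
$$H(s)=\pi-\arg\la R_sk|k\ra\in(0,\pi)$$
is harmonic in this disc. Writing $H$ for $H(0)$, we thus have $|H^{(n)}(0)|\le2\,n!\,T^{-n}H$. For real $s$, put
$$Y(s)=\pi-\int P(y)I_z(y;u-sP)\,dy\ .$$
Then $\E Y(0)=\pi h$ by \eqref{dos}, and $H(s)=\int_s^{s+1}Y$ by \eqref{phase}. For $n\ge1$ and $0\le s\le1$,
$$Y^{(n)}(s)=(-1)^{n+1}n!\,\im\Tr\big((PR_s)^{n+1}\big)=O(\eta^{-1}T^{-n})\ ,$$
because $\|P^{1/2}R_s\|_{HS}\le C/\eta$. The Euler--Maclaurin formula states that
$$g(0)=\sum_{j=0}^8\frac{B_j}{j!}\int_0^1g^{(j)}+O\big(\sup_{[0,1]}|g^{(9)}|\big)\ ,$$
where the $B_j$ are the Bernoulli numbers. Applied to $Y$ and to $Y'$, it yields
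$$Y(0)=H\,(1+O(T^{-1}))+O(\eta^2)\ ,\qquad Y'(0)=H'(0)+O(HT^{-2}+\eta^2)\ .$$
Since $\eta^2\le ChT^{-2}$, we infer
\begin{equation}\label{HY}
\E H\le Ch\ ,\qquad\E Y'(0)=\E H'(0)+O(hT^{-2})\ .
\end{equation}

\emph{Step 2. Integration by parts.} Let $\partial_WH$ be the derivative of $H$ with respect to $u$, in a real bounded direction $W$. We have
$$|\partial_WH|\le\frac{|\la RWRk|k\ra|}{|M_\ell|}\le\frac{\|W\|_\infty}\eta\,\frac{\im M_\ell}{|M_\ell|}\le\frac{\|W\|_\infty}\eta\,H\ .$$
Choose $W=\sum_jP(j+\theta)\phi_j$. Then $\|P-W\|_\infty\le C\ell^{-2}$, so that
$$H'(0)=-\partial_PH=-\partial_WH+O(HT^{-2})\ .$$
Integrating by parts in each $\omega_j$, we get
$$\E\,\partial_WH=-\E(HZ)\ ,\qquad Z=\sum_jP(j+\theta)\frac{p'(\omega_j)}{p(\omega_j)}\ .$$
Given $\theta$, the terms of $Z$ are independent and centered, so $\|Z\|_{L^4(\Omega)}\le C\ell^{-1/2}$. Moreover $\|H\|_{L^{4/3}(\Omega)}\le Ch^{3/4}\le Ch\eta^{-1/4}$. With \eqref{HY}, this gives
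\begin{equation}\label{upper}
|\E Y'(0)|\le Ch\,(\eta^{-1/4}\ell^{-1/2}+T^{-2})\ .
\end{equation}

\emph{Step 3. Computation of $\E Y'(0)$.} Let $\Gamma(y)=\E\,G_z(0,y)G_z(y,0)$. This function is integrable, and it is even by stationarity. By \eqref{dos},
$$\im\int\Gamma=\im\E\int\frac{d\nu_0(t)}{(t-z)^2}=\frac12\partial_\lambda\rho(z)\ .$$
We have $(P*P)(y)=\frac{2\pi}\ell(1-w(y/\ell))$, with $w(y)=y^2/(y^2+4)$. Hence
\begin{equation}\label{EY}
\E Y'(0)=\im\int(P*P)\Gamma=\frac\pi\ell\,\partial_\lambda\rho-\frac{4\pi}\ell\im\int_0^\infty w(y/\ell)\Gamma(y)\,dy\ .
\end{equation}
Take the complex conjugate of \eqref{ode} at $\bar z$, and integrate vertically. For $y>0$, with $\zeta=z+is$, we obtain
$$G_z(0,y)=-i\int_0^\infty\ex^{-sy}\,\frac{m_\zeta(0)\overline{m_{\bar\zeta}(y)}}{2\pi M(\zeta)}\,ds\ .$$
The last integral in \eqref{EY} therefore equals $-i\int_0^\infty J(s)(2\pi M(\zeta))^{-1}ds$, where
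$$J(s)=\E\int\psi_s(y)\,m_\zeta(0)\overline{m_{\bar\zeta}(y)}\,G_z(y,0)\,dy\ ,\qquad\psi_s(y)={\bf 1}_{y>0}\,\ex^{-sy}w(y/\ell)\ .$$
All these integrals converge absolutely, by \eqref{ward} and the Cauchy--Schwarz inequality. By stationarity and Fourier inversion,
\begin{align*}
J(s)&=\lim_{N\to\infty}\frac1N\,\E\iint_{[0,N]^2}\psi_s(y-x)\,m_\zeta(x)\overline{m_{\bar\zeta}(y)}\,G_z(y,x)\,dx\,dy\\
&=\lim_{N\to\infty}\frac1{2\pi N}\int\hat\psi_s(\xi)\,\E\big\la R(z)(\ex^{-i\xi x}{\bf 1}_{[0,N]}m_\zeta)\big|\ex^{-i\xi x}{\bf 1}_{[0,N]}m_{\bar\zeta}\big\ra\,d\xi\ .
\end{align*}
So $|J(s)|\le\eta^{-1}\|\hat\psi_s\|_{L^1}\E|m_\zeta|^2$. The inequality $\|\hat\psi\|_{L^1}^2\le C\|\psi\|\,\|\psi'\|$ gives
$$\|\hat\psi_s\|_{L^1}\le C\min\big((s\ell)^{-1/4},(s\ell)^{-2}\big)\ .$$
Since $h(\lambda+i\eta)/\eta$ is a decreasing function of $\eta$, \eqref{ward} and \eqref{dos} give
$$\frac{\E|m_\zeta|^2}{|M(\zeta)|}=\frac{\sin\pi h(\zeta)}{\eta+s}\le\frac{\pi h}\eta\ .$$
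Integrating in $s$, we find that the last integral in \eqref{EY} is $O(h/\ell\eta^2)$. Comparing \eqref{EY} with \eqref{upper}, we conclude that
$$|\partial_\lambda\rho|\le Ch\Big(\eta^{-1/4}\ell^{1/2}+\frac1{\ell\eta^2}\Big)\le Ch\,\eta^{-11/12}\ .$$
Lemma \ref{smooth} is proved.\qed

\subsection{Proof of Lemma \ref{div}}\label{divproof}
Assume that the integral is finite at some $\lambda$, and let $z=\lambda+i\eta$, $\eta\downarrow0$. The imaginary part of $\log(-1/M)$ is $\pi h$. It tends to $0$, and the derivative $\int h(t)(t-z)^{-2}dt$ of $\log(-1/M)$ is bounded. Hence
$$M(z)=M_0+O(\eta)\ ,\qquad M_0<0\ .$$
By \eqref{ward} and the spectral theorem for $\mathcal L$, the functions $m_z$ and $m_{\bar z}$ converge in $L^2(\Omega)$ to the same limit $m$, and $\E m=M_0\ne0$.

Let $q=\phi_0^{1/2}$. On $L^2$ of a compact interval containing the support of $q$, consider
$$K(z)=qR(z)q\ ,\qquad a_z=qm_z\ ,\qquad a=qm\ .$$
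The operator $K(z)$ is compact, $\im K(z)\ge0$, and $X$ is bounded. By \eqref{comm},
\begin{equation}\label{Kode}
K'(z)=i[X,K(z)]+\frac{a_z\otimes a_{\bar z}}{2\pi M(z)}\ .
\end{equation}
Almost surely $\int_0^1\|a_z\|\,\|a_{\bar z}\|\,d\eta<\infty$. By Gronwall's lemma, $K(z)$ converges in norm to a compact operator $K$, with $\im K\ge0$.

\emph{Step 1. Changing one variable.} Replace $\omega_0$ by an independent copy $\tilde\omega_0$, and mark the new objects by a tilde. Then $\tilde u=u+s\phi_0$, where $s=\tilde\omega_0-\omega_0$ is almost surely nonzero. Apply $\tilde R-R=sR\phi_0\tilde R$ to $\chi_\ell$, and use Lemma \ref{limit}. We get
\begin{equation}\label{resample}
\tilde m_z-m_z=s\,v_z\ ,\qquad v_z:=R(z)g_z\ ,\quad g_z:=q\tilde a_z\ .
\end{equation}
Multiplying by $q$ and letting $\eta\to0$ gives $(1-sK)\tilde a=a$.

We claim that $\eta\|v_z\|^2\to0$ in probability. Approximating $m$ in $L^2(\Omega)$ by functions of $\theta$ and of finitely many $\omega_j$, we see that $\E|\tilde m(x)-m(x)|^2\to0$ as $|x|\to\infty$. As $m_z\to m$ in $L^2(\Omega)$, it follows that
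$$\E\Big(\eta\int_{|x|\le2/\eta}|\tilde m_z-m_z|^2dx\Big)\longrightarrow0\ .$$
By \eqref{resample}, this handles the region $|x|\le2/\eta$. For the remaining region, \eqref{comm} gives
$$ixv_z=R(z)v_z+iR(z)(xg_z)-\frac{\la g_z|m_{\bar z}\ra}{2\pi M(z)}\,m_z\ .$$
Consequently,
$$\|v_z\|_{L^2(|x|>2/\eta)}\le\frac12\|v_z\|+\frac12\|xg_z\|+C|\la g_z|m_{\bar z}\ra|\,\Big\|\frac{m_z}x\Big\|_{L^2(|x|>2/\eta)}\ .$$
The last two terms are bounded in probability, and the first one can be absorbed. The claim follows.

Since $\eta\|v_z\|^2=\im\la K(z)\tilde a_z|\tilde a_z\ra$ and $\im K\ge0$, we obtain $(\im K)\tilde a=0$. By Fubini's theorem, for almost every $\omega$,
$$(\im K)(1-sK)^{-1}a=0$$
for all $s$ in a set of positive Lebesgue measure. The left hand side is meromorphic in $s\in\C$, so it vanishes identically. Thus $(\im K)K^na=0$ for every $n\ge0$.

\emph{Step 2. The sign of $M_0$.} The closed span $\mathcal V$ of the vectors $K^na$ is invariant under $K$, and $K^*=K$ on $\mathcal V$. So $\mathcal V$ has an orthonormal basis of vectors $\psi$ such that $K\psi=K^*\psi=\kappa\psi$, with $\kappa$ real. For such a vector, $\la[X,K]\psi|\psi\ra=0$.

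Choose a sequence $\eta\to0$ along which, almost surely,
$$\frac1\eta\int_0^\eta\|a_{\lambda\pm iy}-a\|^2dy\longrightarrow0\ .$$
Integrating \eqref{Kode}, we get, along this sequence,
$$0\le\im\la K(\lambda+i\eta)\psi|\psi\ra=\eta\,\frac{|\la a|\psi\ra|^2}{2\pi M_0}+o(\eta)\ .$$
Since $M_0<0$, we must have $\la a|\psi\ra=0$ for every $\psi$ in the basis. But $a\in\mathcal V$, so $a=0$ almost surely. By invariance under integer translations, $\phi_jm=0$ for every $j$. Hence $m=0$, which contradicts $\E m=M_0$. This proves Lemma \ref{div}, and completes the proof of Theorem \ref{main}.\qed

\section{Proof of the transport formula}\label{transport}
In this section, operators act on $L^2_+(\T)$, $T_wf=\Pi(wf)$, and $S=T_{\ex^{ix}}$. Let $B\ge1$ be a bound for $\|u^\e(0)\|_\infty$, and let $\kappa>2B$. Set
$$L(t)=\e D-T_{u^\e(t)}\ ,\quad L=L(0)\ ,\quad Q(t)=(L(t)+\kappa)^{-1}\ ,\quad Q_0=(\e D+\kappa)^{-1}\ .$$
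We use the following result from \cite[Section 2]{G}, rescaled. For smooth data, there is a unitary operator which conjugates $L(t)$ to $L$, and $S^*$ to $\ex^{i\e t}\ex^{2itL}S^*$. Therefore, for $n\ge0$,
\begin{equation}\label{explicit}
\Tr\big(S^{*n}Q(t)^2\big)=\Tr\big((\ex^{i\e t}\ex^{2itL}S^*)^nQ(0)^2\big)\ .
\end{equation}
By continuity of the flow on $L^2(\T)$, both \eqref{explicit} and the bound $L(t)\ge-B$ extend to our data.

\emph{Step 1. Commutation.} The operator $[S^*,L]-\e S^*$ has rank at most one and norm at most $B$. By Duhamel's formula, $[S^*,\ex^{2itL}]$ is the sum of an operator of norm at most $2\e|t|$ and of an operator of trace norm at most $2B|t|$. Since $\Tr Q(0)^2=O(1/\e)$, \eqref{explicit} gives
\begin{equation}\label{move}
\e\Tr\big(S^{*n}Q(t)^2\big)=\e\Tr\big(S^{*n}\ex^{2intL}Q(0)^2\big)+O(\e)\ .
\end{equation}

\emph{Step 2. The initial density.} Rescale $\T$ to a circle of length $2\pi/\e$, and denote by $Q^\e$ and $Q_0^\e$ the rescaled versions of $Q(0)$ and $Q_0$. For $w\in C(\T)$,
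$$\e\Tr\big(T_wQ(0)^2\big)=\int_0^{2\pi}w(x)\|Q^\e\delta_{x/\e}\|^2dx\ .$$
Identify the circle with an interval centered at $x/\e$, taken as the origin. By Riemann sums, $Q_0^\e\delta_0\to R_0(-\kappa)\delta_0$ in $L^2(\R)$, where $R_0$ is the free resolvent on the line. Likewise, $(Q_0^\e-R_0(-\kappa)){\bf 1}_J\to0$ in norm for every bounded interval $J$. Since $\kappa>2B$, we may pass to the limit term by term in the Neumann series. This gives
$$\|Q^\e\delta_{x/\e}\|-\|R_{a(x)v+c(x)}(-\kappa)\delta_{x/\e}\|\longrightarrow0\ ,$$
boundedly, uniformly in $\omega$ and locally uniformly in $x\in(0,2\pi)$. The second norm depends on $a(x)$ and $c(x)$ continuously, uniformly in $\omega$. By the ergodic theorem, almost surely, for every $w\in C(\T)$,
\begin{equation}\label{init}
\e\Tr\big(T_w\,g(L)\big)\longrightarrow\frac1{2\pi}\iint w(x)g(\lambda)\rho(x,\lambda)\,dx\,d\lambda
\end{equation}
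for $g(\lambda)=(\lambda+\kappa)^{-2}$ and every rational $\kappa>2B$.

For $w\ge0$, both sides of \eqref{init} are integrals of $g$ against positive measures. For fixed $\kappa_0$, the functions $(\lambda+\kappa_0)^2(\lambda+\kappa)^{-2}$ span a dense subspace of $C([-B,+\infty])$, and the limit measure has no mass at infinity. So \eqref{init} extends to every continuous $g$ with $g=O(\lambda^{-2})$. With \eqref{move}, we obtain
\begin{equation}\label{later}
\e\Tr\big(S^{*n}(Q(t)^2-Q_0^2)\big)\longrightarrow\frac1{2\pi}\iint\ex^{-inx}\,\frac{\rho(x+2t\lambda,\lambda)-{\bf 1}_{\lambda>0}}{(\lambda+\kappa)^2}\,dx\,d\lambda\ .
\end{equation}

\emph{Step 3. Recovering the solution.} With $u=u^\e(t)$, write
$$Q(t)-Q_0=Q_0T_uQ_0+Q_0T_uQ(t)T_uQ_0\ .$$
Conservation of the $L^2$ norm gives $\|T_uQ_0\|_{HS}^2\le CB^2/\e\kappa$, and we have $\|Q(t)\|\le2/\kappa$. Differentiating in $\kappa$, we find that the left hand side of \eqref{later} equals
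$$\kappa^{-2}\,\widehat{u^\e}(t,n)+O(\kappa^{-3})+O(\e)\ ,$$
where the $O(\kappa^{-3})$ is uniform in $\e$. Take $n=0$. Since $0\le\rho\le1$ and $\rho=0$ for $\lambda<-B$, monotone convergence as $\kappa\to\infty$ shows that $\rho-{\bf 1}_{\lambda>0}$ is integrable on $\T\times\R$.

For general $n$, multiply \eqref{later} by $\kappa^2$, let $\e\to0$, and then let $\kappa\to\infty$. This identifies the limit of every Fourier coefficient of $u^\e(t)$. As $u^\e(t)$ is real and bounded in $L^2$, Theorem \ref{kinetic} follows.\qed

\section{Final remarks}\label{final}
By analogy with \cite{Le,BGS}, we expect the spectral measures in Theorem \ref{main} to be multifractal, with a dimension strictly between $0$ and $1$ which depends on the energy. Our proofs give no bound on this dimension.

Independence and the regularity of $p$ are only used in Section \ref{anderson}. Theorem \ref{ergodic} applies to every bounded potential with independent coefficients, Bernoulli variables included, but we do not know whether $\rho<1$ almost everywhere in that generality.

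Finally, Theorem \ref{kinetic} only describes averages of the solution over large intervals. It is natural to ask whether the local law of a random solution of \eqref{BO} converges, as $t\to\infty$, to a law which depends only on $\rho$. Theorem \ref{main} shows that such a statement cannot be based on a decomposition of the wave into localized Lax eigenfunctions.

\end{document}
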